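\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\keywords{Zassenhaus conjecture, integral group rings, torsion units, abelian-by-cyclic groups, permutation lattices}
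\subjclass[2020]{16U60, 20C05, 20C10, 20C11}

\title{The Zassenhaus conjecture for abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with an abelian normal subgroup $N$ such that $G/N$ is cyclic. We prove the first Zassenhaus conjecture for $G$ whenever $|G:N|$ is a prime power or a product of two primes, with no further hypothesis on $N$ or on the extension. We also show that the conjecture is false for abelian-by-cyclic groups in general, even if $G$ has odd order and $|G:N|$ is a product of three primes. For the positive result we split the $p$-adic group ring into eigenspaces for the $p'$-part of a torsion unit, and determine the possible traces of its $p$-part on these lattices.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on torsion units in the integral group ring $\Z G$ of a finite group $G$ has been guided by a conjecture of Zassenhaus \cite{Zas74} (see \cite{Seh93, MdR19} for its history). Write $V(\Z G)$ for the group of units of augmentation $1$, and call two units \emph{rationally conjugate} if they are conjugate by a unit of $\Q G$.\\

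\paragraph*{\textbf{Zassenhaus Conjecture}} Every element of finite order in $V(\Z G)$ is rationally conjugate to an element of $G$.\\

The conjecture holds for nilpotent groups \cite{Wei91}, metacyclic groups \cite{Her08} and, more generally, cyclic-by-abelian groups \cite{CMdR13}. On the other hand, Eisele and Margolis \cite{EM18} found metabelian counterexamples. Besides the cyclic-by-abelian groups there is a second natural class between the metacyclic and the metabelian groups. It consists of the \emph{abelian-by-cyclic} groups, those having an abelian normal subgroup $N$ with $G/N$ cyclic. This class has been studied since the 1980s \cite{SW86, MRSW87}, but to our knowledge the conjecture has remained open for it. We settle it in the negative.

\begin{theorem}\label{th:negative}
The Zassenhaus Conjecture is false for abelian-by-cyclic groups. More precisely, there are counterexamples $G=N\rtimes C$ with $N$ abelian, $C$ cyclic and
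\begin{enumerate}
\item $|N|=3^3\cdot 7^5$ and $|C|=2\cdot 13\cdot 2801$, the unit having order $21$;
\item $|N|=7^5\cdot 13^5$ and $|C|=3\cdot 2801\cdot 30941$, the unit having order $91$.
\end{enumerate}
Moreover, every finite list of non-zero integers with sum $1$ is the list of non-zero partial augmentations of a torsion unit in $V(\Z G)$, for some abelian-by-cyclic group $G$ of odd order.
\end{theorem}

In both examples $|C|$ is a product of three primes. Our second result shows that three is the smallest possible number.

\begin{theorem}\label{th:positive}
Let $G$ be a finite group with an abelian normal subgroup $N$ such that $G/N$ is cyclic. If $|G:N|$ is a prime power or a product of two primes, then the Zassenhaus Conjecture holds for $G$.
\end{theorem}

To prove Theorem~\ref{th:positive} we view a torsion unit $u$ as a matrix over $\Z N$ and study its trace, which records the partial augmentations of $u$ at the elements of $N$. For units which map to $1$ in $\Z[G/N]$ this point of view goes back to \cite{MRSW87}. It was developed by Cliff and Weiss \cite{CW00}, Hertweck \cite{Her06, Her08}, and Margolis and del R\'io \cite{MdR18}, using Weiss' criterion for permutation lattices. The main work here concerns the remaining units, whose trace we have to show is zero. The criterion need not apply to the lattice $\Z_pG$ for these units. We therefore cut this lattice into pieces using the characters of the $p'$-part of $N$ and, as in the lattice method \cite{BM17, EM24}, the eigenvalues of the $p'$-part of $u$. If the image of $u$ in $G/N$ has prime power order, then the pieces to which the criterion does apply already determine the trace. If the image has order $|G:N|=rs$, for distinct primes $r$ and $s$, we show instead that every piece contributes either zero or a difference of two group elements. Parseval's identity then forces the trace to vanish.

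Among abelian-by-cyclic groups the conjecture was known, for instance, when $N$ has index $2$ \cite{LP92}, when $G=N\rtimes C$ with $|C|$ a prime smaller than all prime divisors of $|N|$ \cite{MRSW87}, when $N$ is a Sylow subgroup \cite{Her06}, and when $N$ is cyclic \cite{Her08}. Theorem~\ref{th:positive} contains the first two of these results. The counterexamples in \cite{EM18}, whose shape was suggested in \cite{MdR17}, have a self-centralizing derived subgroup $\F_{p^2}\oplus\F_{q^2}$ with a non-cyclic complement, so they are not abelian-by-cyclic. Our proof of Theorem~\ref{th:negative} follows the local-global method of \cite{EM18}. What is new in it is the choice of groups: in fields of larger degree there are multiplicative subgroups of coprime orders whose orbits are distributed evenly enough for the method to work, and the complement then becomes cyclic.

\section{Basic facts and notation}

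All groups $G$ are finite. For a set of primes $\pi$ we write $g_\pi$ for the $\pi$-part of an element $g$ of finite order, and $N_\pi$ for the Hall $\pi$-subgroup of an abelian group $N$. When working at a prime $p$ we let $\OO$ be a finite unramified extension of $\Z_p$ containing all the $p'$-roots of unity which occur, and we identify these with complex roots of unity. If $L$ is a lattice for a group $P$, then $L_P$ denotes its module of coinvariants. For $t=\sum t_n n\in \C N$ we set $\|t\|^2=\sum |t_n|^2$. If $N$ is abelian, then by Parseval's identity $\|t\|^2$ is the average of $|\lambda(t)|^2$ over $\lambda\in\Irr(N)$.

\subsection{Torsion units}

For $a\in \Q G$ and $g\in G$ the \emph{partial augmentation} $\eps_g(a)$ is the sum of the coefficients of $a$ on the conjugacy class $g^G$. It is invariant under rational conjugation. For a normal subgroup $N$ of $G$ we write $V(\Z G,N)$ for the kernel of $V(\Z G)\to V(\Z[G/N])$.

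\begin{theorem}\label{th:basic}
Let $u\in V(\Z G)$ have finite order.
\begin{itemize}
\item[(i)] If $\eps_1(u)\neq 0$, then $u=1$. If $G$ is abelian, then $u\in G$ (Berman and Higman, see \cite{Seh93}).
\item[(ii)] If $\eps_g(u)\neq0$, then the order of $g$ divides that of $u$ \cite[Proposition 2.2]{Her07}.
\item[(iii)] The unit $u$ is rationally conjugate to an element of $G$ if and only if all powers of $u$ have non-negative partial augmentations \cite[Theorem 2.5]{MRSW87}.
\end{itemize}
\end{theorem}

Let $R$ be a commutative ring and $u\in RG$ a torsion unit. The group $\langle u\rangle\times G$ acts on $RG$ by $(u^i,g)\cdot a=u^iag^{-1}$. The character of this \emph{double action module} is given by
\begin{equation}\label{eq:double}
(u^i,g)\longmapsto |C_G(g)|\,\eps_g(u^i).
\end{equation}
Accordingly, we regard modules for such a direct product as bimodules, with the second factor acting on the right.

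To construct global units we need Fr\"ohlich's description of the locally free class group \cite[Theorem 1]{Fro75} together with Jacobinski's cancellation theorem \cite[Theorem 51.24]{CR}. The latter requires the Eichler condition, which holds for $\Q G$ if $4\nmid |G|$ \cite[Theorem 51.3]{CR}. Combined they give the following statement.

\begin{theorem}\label{th:classgroup}
Assume $4\nmid|G|$. For each prime $\ell$ let $\alpha_\ell$ be a unit of $\Q_\ell G$ of reduced norm $1$, with $\alpha_\ell=1$ for almost all $\ell$. Then there is a unit $\alpha$ of $\Q G$ such that $\alpha\Z_\ell G=\alpha_\ell\Z_\ell G$ for all $\ell$.
\end{theorem}

\subsection{Lattices for $p$-groups}

Transitive permutation lattices for a $p$-group over $\OO$ are indecomposable. By the Krull--Schmidt theorem, direct summands of permutation lattices for a $p$-group are therefore permutation lattices as well.

\begin{theorem}[{Weiss \cite[Theorem 2]{Wei88}}]\label{th:weiss}
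Let $P$ be a normal subgroup of a finite $p$-group $\Gamma$ and let $L$ be a $\Z_p\Gamma$-lattice. If $L$ is free over $\Z_pP$ and the fixed points $L^P$ form a permutation lattice for $\Gamma/P$, then $L$ is a permutation lattice for $\Gamma$.
\end{theorem}

\begin{lemma}\label{lem:weiss}
Let $P$ and $\langle v\rangle$ be finite $p$-groups and let $L$ be an $\OO[\langle v\rangle\times P]$-lattice which is free over $\OO P$. If $v$ acts trivially on $L_P$, then $L$ is a direct sum of copies of $\OO P$, on each of which $v$ acts as left multiplication by some element of $P$.
\end{lemma}
\begin{proof}
Set $\Gamma=\langle v\rangle\times P$. Freeness gives $L^P\cong L_P$, so $L$ is a permutation lattice over $\Z_p$ by Theorem~\ref{th:weiss}. As $\OO$ is unramified, $L$ is a direct summand of $\OO\otimes_{\Z_p}L$, and hence it is a permutation lattice over $\OO$. For a transitive summand $\OO[\Gamma/\Delta]$ our two hypotheses say that $\Delta\cap P=1$ and $\Delta P=\Gamma$. Thus $\Delta=\langle(v,x)\rangle$ for some $x\in P$, and the summand is $\OO P$ with $v$ acting as $x$.
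\end{proof}

If $P$ is abelian and $L$ is free over $\OO P$, then $v$ has a trace $\tr_{\OO P}(v\mid L)\in\OO P$. Its augmentation is the trace of $v$ on $L_P$. The next lemma controls this element without any assumption on $L_P$. The idea behind it is that of Carlson's theorem on the connectedness of the variety of an indecomposable module \cite{Car84}.

\begin{lemma}\label{lem:onepoint}
Let $P$ be an abelian $p$-group, let $v$ have order $p$, and let $L$ be an indecomposable $\OO[\langle v\rangle\times P]$-lattice which is free over $\OO P$. Then $\tr_{\OO P}(v\mid L)$ is a scalar multiple of a single element of $P$.
\end{lemma}
\begin{proof}
Set $\Gamma=\langle v\rangle\times P$. Suppose that two different elements $x,x'\in P$ have non-zero coefficients in the trace, and put $d=(v,x)$ and $d'=(v,x')$. Up to the factor $|P|$ these coefficients are the values of the character of $L$ at $d$ and $d'$. So $L$ is projective neither over $\langle d\rangle$ nor over $\langle d'\rangle$. A lattice for a cyclic $p$-group is projective as soon as it is projective over the subgroup of order $p$. Hence $\langle d\rangle$ and $\langle d'\rangle$ meet $P$ trivially, and they are distinct subgroups of order $p$.

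Identify $H^2(\Gamma,\Z)$ with $\Hom(\Gamma,\Q/\Z)$. Tensoring with $L$ sends a class $\beta\in H^2(\Gamma,\Z)$ to an element $\beta_L$ of degree $2$ in the Tate cohomology ring $\tExt{}^*_{\OO\Gamma}(L,L)$. Let $\alpha$ be the class of the exact sequence
\[
0\longrightarrow\Z\longrightarrow\Z[\Gamma/P]\xrightarrow{\ v-1\ }\Z[\Gamma/P]\longrightarrow\Z\longrightarrow0 .
\]
Its middle terms become projective after tensoring with $L$, so $\alpha_L$ is invertible. Choose $\beta\in\Hom(\Gamma,\Q/\Z)$ with $\beta(d)=0$ and $\beta(d')\neq0$, and let $f=\beta_L\alpha_L^{-1}$. Then $f$ lies in the stable endomorphism ring of $L$. This ring is finite and local, so $f$ is either invertible or nilpotent.

Restriction to $\langle d\rangle$ and to $\langle d'\rangle$ gives homomorphisms from this ring to two non-zero rings. The first one maps $f$ to $0$, so $f$ is not invertible. The second one maps $f$ to a unit, because $\beta$ restricts to a generator of $H^2(\langle d'\rangle,\Z)$, which is invertible in Tate cohomology. So $f$ is not nilpotent either, a contradiction.
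\end{proof}

\section{Traces over an abelian normal subgroup}

In this section $N$ is an abelian normal subgroup of $G$ such that $G/N$ is abelian, and $u\in V(\Z G)$ has finite order. By Theorem~\ref{th:basic}(i) the image of $u$ in $\Z[G/N]$ is a group element $bN$. The centralizer of an element of $N$ contains $N$ and is therefore normal in $G$. In particular, conjugate elements of $N$ have the same centralizer.

For $a\in\Z G$ let $T(a)\in\Z N$ be the trace of left multiplication by $a$ on the free right $\Z N$-module $\Z G$. Using a transversal of $N$ as a basis one finds
\begin{equation}\label{eq:T}
T(a)=\sum_{n\in N}|C_G(n):N|\,\eps_n(a)\,n
\qquad\text{and}\qquad
\lambda(T(a))=\lambda^G(a)\ \text{ for }\lambda\in\Irr(N).
\end{equation}
Fix a prime $p$. For $\mu\in\Irr(N_{p'})$ let $e_\mu\in\OO N_{p'}$ be the corresponding idempotent, and let $T_\mu(a)\in\OO N_p$ be obtained from $T(a)$ by applying $\mu$ to the $p'$-parts of the group elements. This is the trace of $a$ on the free $\OO N_p$-module $L_\mu=\OO Ge_\mu$. We split $L_\mu$ into the eigenspaces $L_{\mu,\zeta}$ for left multiplication by $u_{p'}$, with $\zeta$ denoting the eigenvalue. They are $\OO[\langle u_p\rangle\times N_p]$-lattices, they are free over the local ring $\OO N_p$, and for all integers $i$ we have
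\begin{equation}\label{eq:pieces}
T_\mu(u_pu_{p'}^i)=\sum_\zeta\zeta^i\,\tr_{\OO N_p}(u_p\mid L_{\mu,\zeta}).
\end{equation}

\subsection{Units which are trivial modulo $N$}

Part (i) of the following lemma is essentially due to Hertweck \cite{Her06, Her08}. We include the short proof.

\begin{lemma}\label{lem:ppart}
Let $p$ be a prime such that $u_p\in V(\Z G,N)$. Then $u_p\in V(\Z G,N_p)$, and there is an element $y_p\in N_p$ with the following properties.
\begin{itemize}
\item[(i)] The only non-zero partial augmentation of $u_p$ is $\eps_{y_p}(u_p)=1$. If $\eps_g(u)\neq0$, then $g_p\in y_p^G$.
\item[(ii)] The element $b$ centralizes all conjugates of $y_p$.
\end{itemize}
\end{lemma}
\begin{proof}
The partial augmentations of $u_p$ at the classes in $N$ add up to $1$, and by Theorem~\ref{th:basic}(ii) only classes in $N_p$ contribute. So $u_p$ maps to $1$ in $\Z[G/N_p]$ by Theorem~\ref{th:basic}(i).

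Let $g\in G$ and let $P$ be a Sylow $p$-subgroup containing $g_p$. Since $N_p\leq P$, the unit $u_p$ acts trivially on $(\OO G)_P$. By Lemma~\ref{lem:weiss}, $\OO G$ is a permutation lattice for $\langle u_p\rangle\times P$. Hence the $\zeta$-eigenspace of $(u_{p'},g_{p'})$ on $\OO G$ is a permutation lattice for $\langle(u_p,g_p)\rangle$, and the trace $t_\zeta$ of $(u_p,g_p)$ on it is a non-negative integer. By \eqref{eq:double},
\[
|C_G(g_p)|\,\eps_{g_p}(u_p)=\sum_\zeta t_\zeta\qquad\text{and}\qquad |C_G(g)|\,\eps_g(u)=\sum_\zeta\zeta\, t_\zeta .
\]
The first equation shows that the partial augmentations of $u_p$ are non-negative. So exactly one of them is non-zero, and it belongs to a class $y_p^G\subseteq N_p$. If $g_p\notin y_p^G$, then all $t_\zeta$ vanish and $\eps_g(u)=0$. This proves (i).

The partial augmentations of $u$ at the classes in $bN$ add up to $1$, so $\eps_g(u)\neq0$ for some $g\in bN$. Then $g$ centralizes $g_p\in y_p^G$, and (ii) follows.
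\end{proof}

The characters $\xi_\mu$ in the next proof are those underlying the Cliff--Weiss inequalities, and the proposition is close in spirit to the results in \cite{CW00, MdR18}.

\begin{proposition}\label{prop:inside}
Assume $u\in V(\Z G,N)$ and define $y_q$ for every prime $q$ as in Lemma~\ref{lem:ppart}. Let $\pi$ be a set of primes containing a prime $p$ such that $C_G(y_p)\leq C_G(y_q)$ for all $q\in\pi$. Then the elements $g_\pi$, for $g\in G$ with $\eps_g(u)\neq0$, are all conjugate.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ppart} the partial augmentations of all powers of $u$ vanish outside $N$. Set $k=|C_G(y_p):N|$. For $a\in\langle u_{p'}\rangle$ write $T(u_pa)$ as a combination of the elements of $N_p$ with coefficients in $\Z N_{p'}$, and let $S(a)\in\Z N_{p'}$ be the coefficient of $y_p$. Note that $S(1)=k$.

As $u_p\in V(\Z G,N_p)$, Lemma~\ref{lem:weiss} applies to every $L_{\mu,\zeta}$. So the traces on the right hand side of \eqref{eq:pieces} have non-negative integer coefficients. It follows that for each $\mu\in\Irr(N_{p'})$ the function $\xi_\mu(a)=\mu(S(a))$ is a character of $\langle u_{p'}\rangle$ of degree $k$.

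Now take $a=u_{\pi\setminus\{p\}}$, so that $u_pa=u_\pi$. If $\eps_n(u_\pi)\neq0$, then $n$ is a $\pi$-element with $n_q\in y_q^G$ for all $q\in\pi$, and hence $C_G(n)=C_G(y_p)$. By \eqref{eq:T} we get $S(a)=kt$ for some $t\in\Z N_{\pi\setminus\{p\}}$. The element $T(u_\pi)$ is $G$-invariant and has augmentation $|G:N|$, and the $p$-parts of its support lie in $y_p^G$. So $S(a)$ has augmentation $k$, and $t$ has augmentation $1$. Moreover $|\mu(t)|=|\xi_\mu(a)|/k\leq1$ for all $\mu$, so $\|t\|\leq1$. Therefore $t$ is a group element.

We now have $\xi_\mu(a)=k\mu(t)$, so $a$ acts as the scalar $\mu(t)$ in a representation affording $\xi_\mu$. Hence $\xi_\mu(au_{\pi'})=\mu(t)\xi_\mu(u_{\pi'})$ for all $\mu$, which means that $S(u_{p'})=t\,S(u_{\pi'})$. Applying Theorem~\ref{th:basic}(ii) to $u_pu_{\pi'}$ shows that $S(u_{\pi'})\in\Z N_{\pi'}$. Thus $g_\pi=y_pt$ whenever $\eps_g(u)\neq0$ and $g_p=y_p$. By Lemma~\ref{lem:ppart} the latter condition can be arranged by conjugating $g$.
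\end{proof}

\begin{corollary}\label{cor:inside}
Assume that $G/N$ is cyclic and that its order is a prime power or a product of two primes. If $u\in V(\Z G,N)$, then $u$ has exactly one non-zero partial augmentation.
\end{corollary}
\begin{proof}
If one of the groups $C_G(y_p)$ is contained in all the others, we apply Proposition~\ref{prop:inside} to the set of all primes. Otherwise $|G:N|$ is a product of two distinct primes, no $C_G(y_p)$ equals $N$, and both subgroups $H_1$ and $H_2$ strictly between $N$ and $G$ occur among the $C_G(y_p)$. The proposition then applies both to $\pi=\{p \mid C_G(y_p)=H_1\}$ and to $\pi'$.

Let $\eps_g(u)$ and $\eps_h(u)$ be non-zero. After conjugating $h$ we may assume $g_\pi=h_\pi$. The elements $g_{\pi'}$ and $h_{\pi'}$ are conjugate in $G=H_2H_1$ and centralized by $H_2$, so they are conjugate under $H_1$. Since $H_1$ centralizes $g_\pi$, the elements $g$ and $h$ are conjugate.
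\end{proof}

\subsection{Units which are non-trivial modulo $N$}

An element of $G$ outside $N$ has trace zero. We prove the same for torsion units under a condition on the order of $bN$.

\begin{proposition}\label{prop:outside}
Let $r$ be a prime dividing the order of $bN$, and assume that no other prime divides both the order of $bN$ and $|N|$. Then $T(u)=0$.
\end{proposition}
\begin{proof}
We work at the prime $r$. The normal subgroup $H=\langle N,b_r\rangle$ is of the form $N_{r'}\rtimes P$, where $P$ is an $r$-group and $P/N_r\cong H/N$ is cyclic and non-trivial. For every prime $q\neq r$ dividing $|N|$ we have $u_q\in V(\Z G,N)$. So Lemma~\ref{lem:ppart} shows that $T(u)$ is supported on $N_r\times C_{N_{r'}}(P)$. By coprime action $N_{r'}=C_{N_{r'}}(P)\times[N_{r'},P]$. It is therefore enough to prove that $T_\mu(u)=0$ for those $\mu\in\Irr(N_{r'})$ which are trivial on $[N_{r'},P]$.

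Such a $\mu$ extends to a linear character $\hat\mu$ of $H$ which is trivial on all $r$-elements. The idempotent $e_\mu$ is central in $\OO H$, and $\OO He_\mu\cong\OO P$. Thus $L_\mu$ is a free right $\OO P$-module of rank $|G:H|$, and the $L_{\mu,\zeta}$ are direct summands of it as an $\OO[\langle u_r\rangle\times P]$-lattice. For $\psi\in\Irr(H/N)$, tensoring $L_\mu$ over $\OO P$ with the representation $\psi$ gives a module affording $(\hat\mu\psi)^G$. On an $r$-element $g$ this character takes the value $|G:H|\,\psi(gN)$ if $g\in H$, and $0$ otherwise. Since $u_r$ maps to $b_rN$ and has non-zero partial augmentations only at $r$-elements, we obtain
\begin{equation}\label{eq:scalar}
(\hat\mu\psi)^G(u_r)=|G:H|\,\psi(b_rN).
\end{equation}

For $\psi=1$ this says that $u_r$ acts trivially on $(L_\mu)_P$. By Lemma~\ref{lem:weiss} each $L_{\mu,\zeta}$ is a sum of copies of $\OO P$ on which $u_r$ acts by elements of $P$. Let $x_1,\ldots,x_{|G:H|}$ be the elements occurring in this way, as $\zeta$ varies. The left hand side of \eqref{eq:scalar} equals $\sum_i\psi(x_iN)$, and by taking $\psi$ faithful we see that $x_iN=b_rN$ for all $i$. In particular $x_i\notin N_r$. So left multiplication by $x_i$ fixes no coset of $N_r$ in $P$, and its trace on $\OO P$ over $\OO N_r$ is zero. Hence all terms in \eqref{eq:pieces} vanish, and $T_\mu(u)=0$.
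\end{proof}

\section{Applications}

\subsection{Cyclic quotients of prime power order or of order $rs$}

The previous section only deals with partial augmentations at elements of $N$. The following standard observation shows that this is no restriction.

\begin{lemma}\label{lem:reduction}
Let $N$ be an abelian normal subgroup of $G$ with $G/N$ cyclic, let $g\in G$ and set $\bar G=G/[N,g]$. Then $\langle\bar N,\bar g\rangle$ is an abelian normal subgroup of $\bar G$ with cyclic quotient of order dividing $|G:N|$, and $\eps_g(a)=\eps_{\bar g}(\bar a)$ for all $a\in\Z G$.
\end{lemma}
\begin{proof}
The group $[N,g]$ depends only on $gN$, so it is normal in $G$, and the first claim is clear. As $N$ is abelian, $g[N,g]=g^N$. Hence $g^G$ is the full preimage of the class of $\bar g$.
\end{proof}

\begin{theorem}\label{th:primepower}
The Zassenhaus Conjecture holds for $G$ if $G$ has an abelian normal subgroup $N$ such that $G/N$ is cyclic of prime power order.
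\end{theorem}
\begin{proof}
By Theorem~\ref{th:basic}(iii) we have to show that $\eps_g(u)\geq0$ for all $g\in G$ and all torsion units $u\in V(\Z G)$. By Lemma~\ref{lem:reduction} we may assume $g\in N$. If $u\in V(\Z G,N)$, the claim follows from Corollary~\ref{cor:inside}. If not, then $T(u)=0$ by Proposition~\ref{prop:outside}, and so $\eps_g(u)=0$.
\end{proof}

For a quotient of order $rs$ there is one more case, which Proposition~\ref{prop:outside} does not cover when both primes divide $|N|$.

\begin{proposition}\label{prop:generator}
Let $N$ be an abelian normal subgroup of $G$ such that $G/N$ is cyclic of order $rs$, where $r>s$ are primes. If a torsion unit $u\in V(\Z G)$ maps to a generator $bN$ of $G/N$, then $T(u)=0$.
\end{proposition}
\begin{proof}
We begin by showing that $u^{rs}\in Z(G)\cap N$. Let $p$ be any prime and write $rs=\ell\ell'$ with primes $\ell$ and $\ell'$ such that $\ell\neq p$. Set $u'=u^{\ell'}$ and $b'=b^{\ell'}$. The image of $u'$ in $G/N$ has order $\ell$, so $u'_p\in V(\Z G,N)$. By Lemma~\ref{lem:ppart} the only non-zero partial augmentation of $u'_p$ is at an element $y$ of the normal subgroup $D=C_{N_p}(b')$. The group $\bar G=G/[N,b']$ has an abelian normal subgroup of index $\ell'$. So by Theorem~\ref{th:primepower} the image of $u$ in $\Z\bar G$ is rationally conjugate to some $g\in\bar G$, and $g$ generates $\bar G$ modulo $\bar N$. Then $\bar y$ is conjugate to a power of $g$ lying in $\bar N$, and hence $\bar y$ is central in $\bar G$. By coprime action $D\cap[N,b']=1$, so $y$ is central in $G$. Theorem~\ref{th:basic}(i), applied to $y^{-1}u'_p$, now gives $u'_p=y$. Thus the $p$-part of $u^{rs}$ is $y^\ell\in Z(G)\cap N$. As $p$ was arbitrary, the claim follows.

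Form the central product of $G$ with a cyclic group $\langle c\rangle$ in which $c^{rs}$ is identified with $u^{rs}$. In this group $N\langle c\rangle$ is an abelian normal subgroup with quotient $G/N$, and the trace of $c^{-1}u$ over it is $c^{-1}T(u)$. So we may assume that $u$ has order $rs$. Write $v=u_r$ and $w=u_s$.

We work at the prime $r$. Proposition~\ref{prop:outside} applies in $G/N_r$ to the image of every non-trivial power of $u$. So for each $\mu\in\Irr(N_{r'})$ the lattice $(L_\mu)_{N_r}$ affords the regular character of $\langle u\rangle$. Consequently $(L_{\mu,\zeta})_{N_r}$ affords the regular character of $\langle v\rangle$, for each $s$-th root of unity $\zeta$. As $\OO$ is unramified, the regular representation of $\langle v\rangle$ over its field of fractions has just two simple constituents, on which $v$ has traces $1$ and $-1$. Hence either $L_{\mu,\zeta}$ is indecomposable and $v$ has trace $0$ on its coinvariants, or it is a sum of two indecomposable lattices, on whose coinvariants $v$ has traces $1$ and $-1$. By Lemma~\ref{lem:onepoint} the element $t_{\mu,\zeta}=\tr_{\OO N_r}(v\mid L_{\mu,\zeta})$ is either zero or a difference of two elements of $N_r$. In both cases $\|t_{\mu,\zeta}\|^2\leq2$, and \eqref{eq:pieces} yields
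\[
\sum_{i=0}^{s-1}\|T_\mu(vw^i)\|^2=s\sum_\zeta\|t_{\mu,\zeta}\|^2\leq2s^2 .
\]
Averaging over $\mu$ gives $\sum_i\|T(vw^i)\|^2\leq2s^2$. For $0<i<s$ we can write $vw^i=u^k$ with $k$ coprime to $|G|$. The value $\lambda^G(u^k)$ is the image of $\lambda^G(u)$ under the Galois automorphism which raises $|G|$-th roots of unity to their $k$-th powers. So by \eqref{eq:T} the element $T(u^k)$ is the image of $T(u)$ under the automorphism $n\mapsto n^k$ of $N$, and it has the same norm. We conclude that
\[
(s-1)\,\|T(u)\|^2\leq2s^2 .
\]

Suppose that $T(u)\neq0$. The partial augmentations of $u$ at the classes in $N$ add up to $0$, so at least two of them are non-zero. A class $n^G$ with $\eps_n(u)\neq0$ contributes at least $|G:C_G(n)|\,|C_G(n):N|^2\geq rs$ to $\|T(u)\|^2$. Hence $2rs(s-1)\leq2s^2$, that is, $r(s-1)\leq s$. This is impossible, since $r\geq3$ and $s\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:positive}]
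As in the proof of Theorem~\ref{th:primepower}, it suffices to show that $\eps_g(u)\geq0$ for all $g\in N$ and all torsion units $u\in V(\Z G)$. If the image of $u$ in $G/N$ is trivial, this follows from Corollary~\ref{cor:inside}. If the image is non-trivial of prime power order, then $\eps_g(u)=0$ by Proposition~\ref{prop:outside}. In the remaining case $|G:N|$ is a product of two distinct primes and the image generates $G/N$, so $\eps_g(u)=0$ by Proposition~\ref{prop:generator}.
\end{proof}

\subsection{Abelian-by-cyclic counterexamples}

Let $d\geq2$. For $j=1,2$ let $F_j$ be a finite field of characteristic $p_j$, let $\omega_j\in F_j^\times$ have order $d$, and let $K_j\leq F_j^\times$ have order $k_j$. We assume that
\begin{equation}\label{eq:coprime}
d,\ k_1,\ k_2,\ p_1,\ p_2\quad\text{are pairwise coprime.}
\end{equation}
Let $N$ be the additive group $F_1\times F_2$ and let $C=\langle c\rangle\times K_1\times K_2$, where $c$ has order $d$. Then $C$ is cyclic. We let $c^ih_1h_2\in C$ act on $N$ as multiplication by $(\omega_1^ih_1,\omega_2^ih_2)$, and set $G=N\rtimes C$. The elements
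\[
g_i=(1,\omega_2^i)\in N,\qquad 0\leq i<d,
\]
have order $p_1p_2$ and are pairwise non-conjugate, because $\langle\omega_j\rangle\cap K_j=1$. Note also that $g_i$ is conjugate to $(\omega_1^{-i},1)$.

Fix integers $a_0,\ldots,a_{d-1}$ with sum $1$. For an $\F_{p_j}$-linear form $\varphi$ on $F_j$ and $t\in\F_{p_j}$ define $\nu_j(\varphi,t)$ by
\[
\nu_1(\varphi,t)=\sum_ia_i\,\bigl|\{h\in K_1\mid\varphi(\omega_1^{-i}h)=t\}\bigr|,\qquad
\nu_2(\varphi,t)=\sum_ia_i\,\bigl|\{h\in K_2\mid\varphi(\omega_2^{i}h)=t\}\bigr|.
\]
The next proposition adapts the construction of \cite{EM18} to these groups.

\begin{proposition}\label{prop:construction}
Assume that $4\nmid|G|$, and that $\nu_j(\varphi,t)\geq0$ and $\nu_j(\varphi,0)>0$ for all $j$, $\varphi$ and $t$. Then there is a unit $u\in V(\Z G)$ of order $p_1p_2$ with $\eps_{g_i}(u)=a_i$ for all $i$, and with all other partial augmentations equal to zero.
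\end{proposition}
\begin{proof}
Let $U=U_1\times U_2$, where $U_j=\langle\gamma_j\rangle$ has order $p_j$. Let $\theta_i$ be the character of $U\times G$ on $\Q G$, where $\gamma_1\gamma_2$ acts as left multiplication by $g_i$, and set $\theta=\sum_ia_i\theta_i$.

We first construct two lattices affording $\theta$. Let $X=F_2\rtimes K_2$. Let $\xi_i$ be the character of $U_2\times X$ on $\Q X$, where $\gamma_2$ acts as left multiplication by the element $\omega_2^i$ of the normal subgroup $F_2$, and set $\xi=\sum_ia_i\xi_i$. For $\eta\in\Irr(U_2)$ and $\chi\in\Irr(X)$, the multiplicity of $\eta\otimes\bar\chi$ in $\xi_i$ is the multiplicity of $\eta(\gamma_2)$ as an eigenvalue of this element in a representation affording $\chi$. If $\chi$ is trivial on $F_2$, then $\chi$ is linear and $\eta\otimes\bar\chi$ has multiplicity $0$ or $1$ in $\xi$. Every other $\chi$ is induced from a character of $F_2$, and then the multiplicity is one of the numbers $\nu_2(\varphi,t)$. So $\xi$ is a proper character. Being a difference of characters of rational representations, it is afforded by a rational representation, and thus by a $\Z[U_2\times X]$-lattice $W$. Let $\gamma_1$ act on the group ring $\Z[F_1]$ as translation by $1\in F_1$. Then
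\[
M_1=\operatorname{Ind}_{U\times F_1\times X}^{U\times G}\bigl(\Z[F_1]\otimes W\bigr)
\]
affords $\theta$, and $\Z_\ell\otimes M_1$ is projective over $\Z_\ell G$ for every prime $\ell\nmid p_2k_2$. Exchanging the roles of the two fields, and using $(\omega_1^{-i},1)$ in place of $g_i$, we get a lattice $M_2$ affording $\theta$ such that $\Z_\ell\otimes M_2$ is projective over $\Z_\ell G$ for every prime $\ell\nmid p_1k_1$.

The restriction of $\theta$ to $G$ is the regular character. So the rational representation affording $\theta$ can be identified with the right module $\Q G$, on which $\gamma_1\gamma_2$ acts as left multiplication by some $u_0\in\Q G$ with $u_0^{p_1p_2}=1$. By \eqref{eq:double} we have
\begin{equation}\label{eq:powers}
\eps_g(u_0^k)=\sum_ia_i\,\eps_g(g_i^k)\qquad\text{for all $g\in G$ and $k\in\Z$.}
\end{equation}
We regard $M_1$ and $M_2$ as full lattices in $\Q G$. Set $M(\ell)=\Z_\ell\otimes M_1$ if $\ell\nmid p_2k_2$, and $M(\ell)=\Z_\ell\otimes M_2$ otherwise. By \eqref{eq:coprime} each $M(\ell)$ is projective over $\Z_\ell G$. It affords the regular character, so it is free of rank one \cite[Corollary 18.16]{CR}. Thus $M(\ell)=\alpha_\ell\Z_\ell G$ for a unit $\alpha_\ell$ of $\Q_\ell G$, and we can take $\alpha_\ell=1$ for almost all $\ell$. By construction $\alpha_\ell^{-1}u_0\alpha_\ell\in\Z_\ell G$.

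Next consider the idempotent $e=\frac1{p_1p_2}\sum_{k=1}^{p_1p_2}u_0^k$. We claim that $\chi(e)>0$ for all $\chi\in\Irr(G)$. The restriction of $\chi$ to $N$ is a positive rational multiple of $\sum_{h\in C}\lambda^h$ for some $\lambda\in\Irr(N)$, and $\lambda$ is given by linear forms $\varphi_1$ on $F_1$ and $\varphi_2$ on $F_2$. As $p_1\neq p_2$, the kernel of $\lambda$ is $\ker\varphi_1\times\ker\varphi_2$. So by \eqref{eq:powers} the number $\chi(e)$ is a positive multiple of
\[
\sum_{m=0}^{d-1}\bigl|\{h\in K_1\mid\varphi_1(\omega_1^mh)=0\}\bigr|\cdot\nu_2(\varphi_{2,m},0),
\qquad\text{where }\varphi_{2,m}(x)=\varphi_2(\omega_2^mx).
\]
The second factor in each term is positive. The first factor is non-zero for at least one $m$, since $\nu_1(\varphi_1,0)\neq0$. This proves the claim.

Hence $e$ is non-zero in every simple component of $\Q_\ell G$. The reduced norm of a central simple algebra over an $\ell$-adic field is surjective. So every central unit of $\Q_\ell G$ is the reduced norm of a unit $\beta+(1-e)$ with $\beta\in e\Q_\ell Ge$, and units of this form commute with $u_0$. Multiplying the finitely many $\alpha_\ell\neq1$ on the left by suitable ones, we arrange that all $\alpha_\ell$ have reduced norm $1$, while still $\alpha_\ell^{-1}u_0\alpha_\ell\in\Z_\ell G$. Now take $\alpha$ as in Theorem~\ref{th:classgroup} and set $u=\alpha^{-1}u_0\alpha$. This element lies in $\Z_\ell G$ for all $\ell$, hence in $\Z G$. It satisfies $u^{p_1p_2}=1$ and has the required partial augmentations by \eqref{eq:powers}. In particular $u\in V(\Z G)$, and its order is $p_1p_2$ by Theorem~\ref{th:basic}(ii).
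\end{proof}

\begin{lemma}\label{lem:gauss}
The conditions on $\nu_j$ in Proposition~\ref{prop:construction} hold if
\[
k_j>(p_j-1)\sqrt{|F_j|}\,\sum_i|a_i| .
\]
\end{lemma}
\begin{proof}
We drop the index $j$. For $\varphi=0$ we have $\nu(\varphi,0)=k$, and $\nu(\varphi,t)=0$ for $t\neq0$. So let $\varphi\neq0$. If $\psi$ is a non-trivial additive character of $F$, then $\sum_{h\in K}\psi(h)$ is the average of the Gauss sums $\sum_{x\in F^\times}\rho(x)\psi(x)$ over the characters $\rho$ of $F^\times/K$. Its absolute value is therefore at most $\sqrt{|F|}$. By Fourier inversion on $\F_p$, for any $\beta\in F^\times$ the number of $h\in K$ with $\varphi(\beta h)=t$ differs from $k/p$ by at most $\frac{p-1}{p}\sqrt{|F|}$. Since $\sum_ia_i=1$, we get $p\,\nu(\varphi,t)\geq k-(p-1)\sqrt{|F|}\sum_i|a_i|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:negative}]
For (1) and (2) we take $a_0=2$, $a_1=-1$ and all other $a_i$ equal to $0$. The unit provided by Proposition~\ref{prop:construction} then has a negative partial augmentation, so it is not rationally conjugate to an element of $G$.

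For (2) let $d=3$, $|F_1|=7^5$, $|F_2|=13^5$, $k_1=(7^5-1)/6=2801$ and $k_2=(13^5-1)/12=30941$. Both $k_1$ and $k_2$ are primes, so \eqref{eq:coprime} holds. Lemma~\ref{lem:gauss} applies to both fields, since
\[
6\cdot\sqrt{7^5}\cdot3<18\cdot130<2801\qquad\text{and}\qquad12\cdot\sqrt{13^5}\cdot3<36\cdot610<30941 .
\]

For (1) let $d=2$, $|F_1|=27$, $|F_2|=7^5$, $k_1=13$ and $k_2=2801$. Again \eqref{eq:coprime} holds and $4\nmid|G|$, and Lemma~\ref{lem:gauss} applies to $F_2$ by the estimate above. For $F_1$ we count directly. The group $K_1$ consists of the elements of norm $1$. Apart from the identity, which has trace $0$, these are the roots of the irreducible polynomials $Y^3-tY^2+t'Y-1$ over $\F_3$, and such a root has trace $t$. The polynomial is irreducible exactly if $t'\neq t$ and $t+t'\neq1$. So $K_1$ contains $4$, $3$ and $6$ elements of trace $0$, $1$ and $-1$, respectively. Every non-zero linear form on $F_1$ is $x\mapsto\Tr(\beta x)$ for some $\beta\in F_1^\times=\pm K_1$, and $\omega_1=-1$. Hence for $\varphi\neq0$ we have $\nu_1(\varphi,0)=4$ and $\{\nu_1(\varphi,1),\nu_1(\varphi,-1)\}=\{0,9\}$, as required.

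Finally, let a list of non-zero integers with sum $1$ be given. We pad it with zeros to a list $a_0,\ldots,a_{d-1}$ with $d\geq3$ odd, and choose distinct primes $p_1,p_2\equiv1\pmod d$. For a prime $f_j>\max(p_1,p_2)$ set $|F_j|=p_j^{f_j}$ and $k_j=(p_j^{f_j}-1)/(p_j-1)$. All prime divisors of $k_j$ are congruent to $1$ modulo $f_j$, and the inequality in Lemma~\ref{lem:gauss} holds once $f_j$ is large enough. If we choose $f_1$ first and then take $f_2>k_1$, then \eqref{eq:coprime} holds and $|G|$ is odd. So Proposition~\ref{prop:construction} gives the desired unit.
\end{proof}

\begin{remark}
Theorems~\ref{th:negative} and~\ref{th:positive} show that the conjecture holds for all abelian-by-cyclic groups in which $|G:N|$ has at most $k$ prime factors, counted with multiplicity, precisely when $k\leq2$. They do not decide every individual value of $|G:N|$. In particular, we do not know whether there is a counterexample in which $|G:N|$ has only two distinct prime divisors, the first open case being $|G:N|=r^2s$.
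\end{remark}

\begin{thebibliography}{MRSW87}

\bibitem[BM17]{BM17}
A.~B\"achle and L.~Margolis, \emph{Rational conjugacy of torsion units in integral group rings of non-solvable groups}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 813--830.

\bibitem[Car84]{Car84}
J.~F. Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. \textbf{77} (1984), 291--299.

\bibitem[CMdR13]{CMdR13}
M.~Caicedo, L.~Margolis, and \'A.~del R\'io, \emph{Zassenhaus conjecture for cyclic-by-abelian groups}, J. Lond. Math. Soc. (2) \textbf{88} (2013), 65--78.

\bibitem[CR]{CR}
C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, Vols. I and II, Wiley, New York, 1981 and 1987.

\bibitem[CW00]{CW00}
G.~Cliff and A.~Weiss, \emph{Finite groups of matrices over group rings}, Trans. Amer. Math. Soc. \textbf{352} (2000), 457--475.

\bibitem[EM18]{EM18}
F.~Eisele and L.~Margolis, \emph{A counterexample to the first Zassenhaus conjecture}, Adv. Math. \textbf{339} (2018), 599--641.

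\bibitem[EM24]{EM24}
F.~Eisele and L.~Margolis, \emph{Units in group rings and blocks of Klein four or dihedral defect}, arXiv:2412.09525.

\bibitem[Fr\"o75]{Fro75}
A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. \textbf{274/275} (1975), 112--124.

\bibitem[Her06]{Her06}
M.~Hertweck, \emph{On the torsion units of some integral group rings}, Algebra Colloq. \textbf{13} (2006), 329--348.

\bibitem[Her07]{Her07}
M.~Hertweck, \emph{Partial augmentations and Brauer character values of torsion units in group rings}, arXiv:math/0612429.

\bibitem[Her08]{Her08}
M.~Hertweck, \emph{Torsion units in integral group rings of certain metabelian groups}, Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 363--385.

\bibitem[LP92]{LP92}
I.~S. Luthar and I.~B.~S. Passi, \emph{Torsion units in matrix group rings}, Comm. Algebra \textbf{20} (1992), 1223--1228.

\bibitem[MdR17]{MdR17}
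L.~Margolis and \'A.~del R\'io, \emph{An algorithm to construct candidates to counterexamples to the Zassenhaus Conjecture}, preprint, 2017.

\bibitem[MdR18]{MdR18}
L.~Margolis and \'A.~del R\'io, \emph{Cliff--Weiss inequalities and the Zassenhaus Conjecture}, J. Algebra \textbf{507} (2018), 292--319.

\bibitem[MdR19]{MdR19}
L.~Margolis and \'A.~del R\'io, \emph{Finite subgroups of group rings: a survey}, Adv. Group Theory Appl. \textbf{8} (2019), 1--37.

\bibitem[MRSW87]{MRSW87}
Z.~Marciniak, J.~Ritter, S.~K. Sehgal, and A.~Weiss, \emph{Torsion units in integral group rings of some metabelian groups. II}, J. Number Theory \textbf{25} (1987), 340--352.

\bibitem[Seh93]{Seh93}
S.~K. Sehgal, \emph{Units in integral group rings}, Longman Scientific \& Technical, Harlow, 1993.

\bibitem[SW86]{SW86}
S.~K. Sehgal and A.~Weiss, \emph{Torsion units in integral group rings of some metabelian groups}, J. Algebra \textbf{103} (1986), 490--499.

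\bibitem[Wei88]{Wei88}
A.~Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math. (2) \textbf{127} (1988), 317--332.

\bibitem[Wei91]{Wei91}
A.~Weiss, \emph{Torsion units in integral group rings}, J. Reine Angew. Math. \textbf{415} (1991), 175--187.

\bibitem[Zas74]{Zas74}
H.~Zassenhaus, \emph{On the torsion units of finite group rings}, Studies in mathematics (in honor of A.~Almeida Costa), Instituto de Alta Cultura, Lisbon, 1974, pp.~119--126.

\end{thebibliography}

\end{document}
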